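\documentclass[reqno,a4paper]{amsart}
\usepackage[margin=32mm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{fact}[theo]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{nota}[theo]{Notation}
\newtheorem{cons}[theo]{Construction}
\newtheorem{conj}[theo]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\Pic}{\mathsf{Pic}}
\newcommand{\Gep}{\mathsf{Gep}}
\newcommand{\cof}{\mathsf{cof}}
\newcommand{\Hom}{\mathrm{Hom}}
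\newcommand{\RHom}{\mathrm{RHom}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\hX}{\widehat{X}}

\title[Universal symmetries of the 4-cube]{Universal symmetries of the four-dimensional cube via cubic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the group of universal symmetries of four-dimensional cubes in stable homotopy theory. The spectral Picard group of the poset $[1]^4$ is a central extension by $\Z$ of the orbifold fundamental group of the moduli space of smooth complex cubic surfaces. It is generated by the four cofiber functors and one further explicit functor, and base change identifies it with the derived Picard group over the integers and over every field.

The proof replaces the Auslander-Reiten quiver by a space of stability conditions compatible with the Auslander-Reiten translation. We identify this space with the universal cover of a hyperplane complement in the complex $4$-ball, and show that every autoequivalence preserves it.
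\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Over a field, the symmetries of the derived category of a quiver are governed by a combinatorial object. Happel described its Auslander-Reiten quiver \cite{Hap88}, and Miyachi and Yekutieli computed the derived Picard group from this description \cite{MY01}. Many of these symmetries do not need the field. Groth and Stovicek showed that they are often formal consequences of stability \cite{GS18}, and S\'anchez proved that all automorphisms of the repetitive quiver act on representations in any stable $\infty$-category \cite{San25}. The symmetries of a shape $P$ that exist with all coefficients form its \emph{spectral Picard group} $\Pic_\Sp(P)$. For trees, S\'anchez obtains the derived Picard group as a split quotient of it, and conjectures that the two agree.

Computing these groups is a basic problem of abstract representation theory; the survey \cite{GR19} records the point as the only shape for which the answer was then known. After quivers, the shapes that homotopy theory uses most are the cubes $[1]^n$, whose symmetries were studied in \cite{GS18,BG18}. Over a field, the cubes with $n\le 3$ are derived equivalent to the quivers $A_2$ and $D_4$ and to the weighted projective line of type $(3,3,3)$, so their Picard groups are known \cite{MY01,LM00}. The $4$-cube is the first one that is not equivalent to a hereditary category: it is fractionally Calabi-Yau of dimension $4/3$. To our knowledge its Picard group has not been determined over any base.

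We determine it over every connective base. The answer involves the moduli orbifold $\mathcal M$ of smooth complex cubic surfaces: there is a central extension
\begin{equation}\label{eq:main}
1\longrightarrow\Z\longrightarrow\Pic_\Sp([1]^4)\longrightarrow\pi_1^{\mathrm{orb}}(\mathcal M)\longrightarrow1
\end{equation}
whose kernel is generated by the Auslander-Reiten translation (Theorems \ref{theo:field} and \ref{theo:ring}). Moreover, for every field $k$ the base change homomorphisms
\begin{equation}\label{eq:basechange}
\Pic_\Sp([1]^4)\longrightarrow\Pic_\Z([1]^4)\longrightarrow\Pic_k([1]^4)
\end{equation}
are isomorphisms. This is the statement of S\'anchez's conjecture, with the $4$-cube in place of a tree.

The generators are elementary. Let $c_i$ be the cofiber functor in the $i$-th direction. Write $\hat0$ and $\hat1$ for the initial and final vertices, and $\delta_x(W)$ for the cube with $W$ at $x$ and zero elsewhere. For a cube $E$ in any stable $\infty$-category, with total fiber $\mathsf{tfib}\,E$, three counits of adjunction define
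\begin{equation}\label{eq:T}
T(E)=\cof\bigl(\delta_{\hat1}(E_{\hat1})\oplus\mathsf{const}(E_{\hat0})\oplus\delta_{\hat0}(\mathsf{tfib}\,E)\longrightarrow E\bigr).
\end{equation}
Every universal symmetry of $4$-cubes is a word in $c_1,\dots,c_4,T$ and their inverses. A word is trivial exactly when a corresponding loop is contractible.

Mirror symmetry suggests the appearance of $\mathcal M$, since $\D^b(\C)^{[1]^4}$ is the Fukaya-Seidel category of the Fermat cubic in four variables \cite{FU11}. In these terms \eqref{eq:main} says that the monodromy of cubic surfaces is faithful and accounts for all autoequivalences. It is thus an analogue of Bridgeland's conjecture for K3 surfaces \cite{Bri08}, proved in Picard rank one in \cite{BB17}. Our argument is algebraic and does not use the symplectic interpretation.

We work with stability conditions of Gepner type in the sense of Toda \cite{Tod14}. Modulo $\C$, they cover the complement of a hyperplane arrangement in a complex ball, the same one by which Allcock, Carlson and Toledo uniformize $\mathcal M$ \cite{ACT02}. Two things must be proved: that the standard component is simply connected, and that every autoequivalence preserves it. Both come from the mass of an object, viewed as a function on the metric completion of the universal cover. We show that mass is convex there (Theorem \ref{theo:convex}), and that the mass of a suitably rigid object can always be decreased until it vanishes (Theorem \ref{theo:descent}).

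Convexity of mass on such a completion is the criterion for contractibility given by Fan, Lee and Li for $2$-Calabi-Yau categories \cite{FLL26}. They prove convexity in the interior and announce it at the boundary, and Ouchi reports proposed proofs of both halves of Bridgeland's conjecture \cite{Ouc26}. We use none of these results. Our boundary arguments rely on the Calabi-Yau dimension being $4/3$.

The paper is organized as follows. Section \ref{sec:prelim} collects facts on Picard groups, stability conditions and the ball quotient. Section \ref{sec:cube} attaches a lattice and a space of stability conditions to the $4$-cube. Section \ref{sec:light} studies the objects whose mass vanishes at the boundary, and Section \ref{sec:twists} shows that their twists realize all the monodromy. Section \ref{sec:mass} proves the two theorems on mass. The Picard groups are computed in Section \ref{sec:picard}.

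\section{Preliminaries on stability conditions and cubic surfaces}\label{sec:prelim}

\begin{nota}
We write $\e(s)=\exp(\ii\pi s)$, $\zeta=\e(1/3)$ and $\E=\Z[\zeta]$. For $t\in[-\infty,\infty]$, the point of the interval $[a,b]$ nearest to $t$ is $[t]_a^b$. We abbreviate $\square=[1]^4$.
\end{nota}

\subsection{Picard groups}
For an $\mathbb E_\infty$-ring $R$, the group $\Pic_R(\square)$ consists of the $R$-linear autoequivalences $\Phi$ of $\mathsf{Mod}_R^\square$, up to equivalence \cite[sec.~7]{San25}. We write $\Pic_\Sp$ when $R$ is the sphere spectrum. Such a $\Phi$ is given by the bimodule $M(x,y)=\Phi(P_x)_y$, where $P_x$ is the free diagram at $x$. The entries are perfect, because $\Phi$ preserves compact objects. Maps of rings induce homomorphisms of Picard groups.

Let $R$ be connective. Call a bimodule $M$ with perfect entries \emph{diagonal at} a prime of $\pi_0R$ if the following hold over the residue field: $M(x,y)=0$ for $x\not\le y$, the other entries are one-dimensional in degree $0$, and the transition maps between those entries are invertible.

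\begin{lemm}\label{lemm:diagonal}
Being diagonal is an open condition on the prime. If $M$ is diagonal at all primes, it is the unit bimodule tensored with a locally free $R$-module of rank one.
\end{lemm}
\begin{proof}
Openness follows from Nakayama's lemma for perfect modules. If the condition holds everywhere, the same lemma shows that $M$ is the extension by zero of a diagram of equivalences between locally free modules of rank one, indexed by $\{(x,y):x\le y\}\subset\square^{\mathrm{op}}\times\square$. This poset has a final object, so the diagram is constant.
\end{proof}

\subsection{Stability conditions}
A \emph{pre-stability condition} is a central charge $Z$ with a compatible slicing $\cP$ \cite{Bri07}. It is a \emph{stability condition}, with respect to a given lattice, if it has the support property: some quadratic form is negative definite on $\ker Z$ and nonnegative on semistable classes. We write $\phi^\pm(E)$ for the extreme phases of the Harder-Narasimhan (HN) filtration and $\tau_{>s}E$ for its part of phase $>s$. The \emph{stable factors} of $E$ are the Jordan-H\"older factors of its HN factors.

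\begin{fact}\label{fact:stab}\leavevmode
\begin{enumerate}
\item Two pre-stability conditions with the same central charge and slicings at distance $<1$ are equal \cite[Lemma 6.4]{Bri07}.
\item If $\sigma$ has the support property for $Q$, a path of central charges starting at that of $\sigma$, with kernels negative definite for $Q$, lifts uniquely to a path of stability conditions with the support property for $Q$ \cite[Theorem 1.2]{Bay19}.
\item Stability of an object is open and semistability is closed. The HN filtration of an object at a nearby stability condition refines the given one, and along an analytic arc it changes only at isolated points \cite[sec.~9]{Bri08}.
\item For real $\lambda$, the sum $m_\lambda(E)=\sum_a|Z(E_a)|e^{\lambda\phi_a}$ over the HN factors is subadditive in cofiber sequences \cite[Proposition 3.3]{Ike21}.
\end{enumerate}
\end{fact}

\subsection{The ball quotient}
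Let $\E^{1,4}$ be the lattice with basis $\epsilon_0,\dots,\epsilon_4$ and Hermitian form $\la x,x'\ra=x_0\bar x'_0-\sum_{i\geq1}x_i\bar x'_i$, and let $V=\E^{1,4}\otimes_\E\C$. The positive lines in $V$ form a ball $\B$, with metric $\cosh d([z],[z'])=|\la z,z'\ra|$ for unit vectors.

A \emph{root} is a lattice vector $a$ with $\la a,a\ra=-1$. Its \emph{mirror} is $a^\perp\subset\B$, and its \emph{hexflection} is $x\mapsto x+\zeta^{-1}\la x,a\ra a$. The mirrors are locally finite. Distinct mirrors that meet are orthogonal, by the Cauchy-Schwarz inequality. Let $\B^\circ$ be the complement of the mirrors, and let $\Omega^\circ\subset V$ be the set of vectors representing its points.

Let $\Gamma$ be the group of isometries of the lattice modulo scalars. Denote by $\Pi$ the group of lifts of $\Gamma$ to the universal cover of $\B^\circ$, and by $\widetilde\Pi$ the group of lifts of isometries to the universal cover of $\Omega^\circ$. Then $\widetilde\Pi$ is a central extension of $\Pi$ by the infinite cyclic group of lifts of scalars.

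\begin{fact}\label{fact:ball}\leavevmode
\begin{enumerate}
\item The hexflections generate $\Gamma$ \cite[Theorem 2.14]{ACT02}.
\item The orbifolds $\B^\circ/\Gamma$ and $\mathcal M$ are isomorphic, so $\Pi\cong\pi_1^{\mathrm{orb}}(\mathcal M)$ \cite[Theorem 2.20]{ACT02}.
\item The metric completion of the universal cover of $\B^\circ$ is $\mathrm{CAT}(0)$ \cite{All00}, \cite[Theorem 1.3]{All13}.
\end{enumerate}
\end{fact}

We use coordinates $y_i=x_i/x_0$ on $\B$, centered at $o=[\epsilon_0]$. For a root $a$ with $n=|a_0|^2$, the point of its mirror nearest to $o$ is represented by $q_a=\epsilon_0+\bar a_0a$, and there $|y|^2=n/(n+1)$. The roots with $n=0$ define the coordinate hyperplanes. Those with $n=1$ have three unit coordinates and two zeros; we call them \emph{basic}. The value $n=2$ does not occur. Hence the set
\[
D=\{\,y:\ |y|^2<3/4,\ \ |y_i|+|y_j|<1\text{ for }i\ne j\,\}
\]
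meets only the coordinate mirrors.

\begin{lemm}\label{lemm:reduction}
If $a$ is a root with $n>1$, the hexflection in some basic root moves $[q_a]$ strictly closer to $o$.
\end{lemm}
\begin{proof}
Assume that $|a_1|\ge|a_2|$ are the largest among $|a_1|,\dots,|a_4|$, and put $t=|a_1|+|a_2|$. Then $n+1\le t^2\le2(n+1)$. Choose units $u_1,u_2$ such that each $u_ia_i$ is zero or makes an angle at most $\pi/6$ with $(1+\zeta)a_0$. Put $b=u_1a_1+u_2a_2$ and $N=2\re\bigl(\overline{(1+\zeta)a_0}\,b\bigr)$.

We have $N\in3\Z$ and $N\ge3\sqrt n\,t>3n$. Also $N\le2\sqrt{3n}\,t<6(n+1)$. So $N=3\gamma(n+1)$ with $1\le\gamma<2$, and $n|b|^2\le N^2/9$.

Take the basic root with linear form $x_0-u_1x_1-u_2x_2$. Its hexflection changes the squared modulus $(n+1)^2$ of the zeroth coordinate of $q_a$ into
\[
|(1+\zeta)(n+1)-\bar a_0b|^2=3(n+1)^2-(n+1)N+n|b|^2\le(n+1)^2\bigl(1+(\gamma-1)(\gamma-2)\bigr).
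\]
This is smaller than $(n+1)^2$ unless $\gamma=1$ and $n|b|^2=(n+1)^2$, which forces $n=1$.
\end{proof}

\section{Representations of the four-dimensional cube}\label{sec:cube}

Until the end of Section \ref{sec:mass}, $k$ is an algebraically closed field, $\D=\D^b(k)^\square$ and $\Pic=\Pic_k(\square)$.

\subsection{The lattice}
On $\D^b(k)^{[1]}$ the functor $\cof$ is the Serre functor, and $\cof^3\simeq\Sigma$. For $P=(0\to k)$, the space $\Hom(P,\cof^jP)$ is $k$ if $j\in\{0,1\}$ and zero otherwise. The Auslander-Reiten translation $\theta=\Sigma^{-1}c_1c_2c_3c_4$ of $\D$ is therefore central in $\Pic$, we have $\theta^3\simeq\Sigma$, and $\theta^4$ is the Serre functor. Put
\[
\Hom^j(E,F)=\Hom(E,\theta^jF),\qquad\la E,F\ra=\sum_{j\in\Z}\zeta^{j-2}\dim\Hom^j(E,F).
\]
Serre duality says that $\Hom^j(E,F)$ is dual to $\Hom^{4-j}(F,E)$. The pairing is a combination of three Euler forms, so it is defined on $K_0(\D)$. The quotient $\Lambda$ of $K_0(\D)$ by its radical is a Hermitian $\E$-lattice, on which $\theta$ acts as $\zeta$.

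\begin{defi}
An object $A$ is \emph{nodal} if $\Hom^j(A,A)$ is $k$ for $j\in\{0,4\}$ and zero otherwise. Its \emph{twist} is
\[
T_A(E)=\cof\Bigl(\bigoplus_{l=0}^2\RHom(\theta^lA,E)\otimes\theta^lA\longrightarrow E\Bigr).
\]
\end{defi}

The objects $A,\theta A,\theta^2A$ form an exceptional cycle, so $T_A$ is an autoequivalence \cite{BPP17}. We have $T_AA\simeq\theta^{-1}A$, and $T_AE\simeq E$ if $\Hom^*(A,E)=0$. The class $a$ of $A$ is a root, and $T_A$ acts on $\Lambda$ by $v\mapsto v+\zeta\la v,a\ra a$, the inverse of its hexflection.

For $\alpha\in\Z^4$ put $L_\alpha=c_1^{\alpha_1}\cdots c_4^{\alpha_4}(P^{\boxtimes4})$ and $|\alpha|=\sum\alpha_i$. These objects are nodal by the K\"unneth formula. Those with $\alpha\in\{0,1\}^4$ are the indecomposable projectives, and $T_{L_0}$ is the functor \eqref{eq:T}. The class $\ell_\alpha=\zeta^{-|\alpha|}[L_\alpha]$ depends only on the image of $\alpha$ in the group $H=(\Z/3)^4/\la(1,1,1,1)\ra$ of order $27$. Let $e_1,\dots,e_4$ be the standard basis of $\Z^4$.

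\begin{prop}\label{prop:lattice}
There is an isometry $\Lambda\cong\E^{1,4}$ with $\epsilon_i=\ell_{e_i}$ for $i\geq1$. Each $\ell_{e_i+e_j}$ with $i\neq j$ is a basic root supported in the coordinates $0,i,j$. The vector $z_0=\sum_{\alpha\in H}\ell_\alpha/\sqrt{243}$ has norm $1$ and satisfies $\la\ell_\alpha,z_0\ra=1/\sqrt3$. It lies in $\Omega^\circ$, and $[z_0]$ is the only point of $\B$ fixed by all $c_i$.
\end{prop}
\begin{proof}
By the K\"unneth formula, $\la\ell_\alpha,\ell_{\alpha+\beta}\ra$ is the sum of $\zeta^{|\gamma|-2}$ over the $\gamma\in\{0,1\}^4$ representing $\beta\in H$. The eigenvalue of this Gram matrix at a character $(\chi_1,\dots,\chi_4)$ of $H$ is $\zeta^{-2}\prod(1+\zeta\chi_i)$. This is $9$ for the trivial character, $-9$ when three of the $\chi_i$ equal $\zeta^{-2}$ and the other is $1$, and zero otherwise.

So $\Lambda$ has signature $(1,4)$. The operators $\zeta^{-1}c_i$ permute the $\ell_\alpha$ and act on $\Lambda\otimes_\E\C$ with five distinct characters. The only positive eigenline is that of $z_0$, and the stated products follow from the eigenvalue $9$.

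The roots $\ell_{e_i}$ are mutually orthogonal. The root $\ell_{e_i+e_j}$ has product $\zeta$ with $\ell_{e_i}$ and $\ell_{e_j}$, and is orthogonal to the other two. Its projection to their common complement has norm $1$, so it completes them to a basis of a copy of $\E^{1,4}$. A unimodular sublattice of full rank is all of $\Lambda$. Finally $|y_i|^2=1/7$ at $[z_0]$, so $[z_0]\in D\cap\B^\circ$.
\end{proof}

\subsection{Stability conditions on arrows}
Let $(Z,\cP)$ be a pre-stability condition on a stable $\infty$-category $\cC$. An \emph{extension} of it is a pre-stability condition $(Z',\cP')$ on $\cC^{[1]}$ such that
\[
Z'(X\to Y)=Z(Y)+\zeta^2Z(X),\qquad(0\to W)\in\cP'(\phi),\qquad(W\to0)\in\cP'(\phi+\tfrac23)
\]
for all $W\in\cP(\phi)$. An autoequivalence \emph{rotates} a pre-stability condition if it multiplies central charges by $\zeta$ and raises phases by $1/3$.

\begin{prop}\label{prop:arrows}\leavevmode
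\begin{enumerate}
\item There is at most one extension, and $\cof$ rotates it.
\item An extension exists if $Z$ takes values in $\E$.
\item Every pre-stability condition on $\cC^{[1]}$ that is rotated by $\cof$ is an extension.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Let $E=(X\to Y)\in\cP'(\phi)$ have cofiber $C$. The maps $(0\to W)\to E$, $E\to(W\to0)$, $E\to(0\to W)$ and $(W\to0)\to E$ correspond to maps $W\to Y$, $X\to W$, $C\to W$ and $W\to\Sigma^{-1}C$. So
\[
\phi^+(Y)\le\phi,\qquad\phi^-(X)\ge\phi-\tfrac23,\qquad C\in\cP[\phi,\phi+\tfrac13],
\]
and hence $X,Y\in\cP[\phi-\frac23,\phi]$. Now $E$ is an extension of $(X\to0)$ by $(0\to Y)$, so its phases for any other extension are within $2/3$ of $\phi$. In the same way the phases of $\cof E=(Y\to C)$ are within $1/3$ of $\phi+\frac13$. Fact \ref{fact:stab}(1) gives both claims.

(2) Use the lattice $\E^2$, with $(x,y)=(Z(X),Z(Y))$. The arrows between objects of $\cP(\phi)$ form a slicing, since truncations are functorial. With the central charge $y+x$ it has the support property for $Q=\re(\zeta x\bar y)$. This form is negative definite on the kernel of $y+\e(s)x$ for $0\le s\le2/3$, so we can deform along this path.

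Let $W$ be stable. Then $(W\to0)$ and $(0\to W)$ are stable at $s=0$ and have $Q=0$. They remain stable, by the argument of \cite[Proposition A.8]{BMS16}. Indeed, at a first value of $s$ where this failed, the classes of the stable factors would lie in a Lorentzian cone and have a null sum. They would then be proportional, and the object would already be strictly semistable for slightly smaller $s$. At $s=2/3$ we obtain an extension.

(3) Consider the natural map $\xi_E\colon(X\to Y)\to(Y=Y)\to(Y\to C)=\cof E$. It vanishes if $Y=0$. Conversely, if it vanishes then $X\to Y$ and $Y\to C$ are both null, so $Y=0$.

Let $\xi_E=0$, and let $F\to E\to F'$ be the truncation at phase $s$. Then $\xi_F$ factors through $\Sigma^{-1}\cof F'$, whose phases are at most $s-\frac23$. So $\xi_F=0$. The subcategory of arrows $(W\to0)$ is therefore closed under truncation and inherits a pre-stability condition. Since $(W\to0)=\cof^2(0\to W)$, the given one is an extension.
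\end{proof}

The existence of Gepner type stability conditions on tensor powers of quivers of type $A$ is also in \cite[Proposition 4.2]{ALT26}. We have given a direct proof because we need every characteristic.

\subsection{Gepner type stability conditions}
Let $\Gep$ be the space of stability conditions on $\D$, with respect to $\Lambda$, that are rotated by $\theta$ and have central charge $\la-,z\ra$ with $z\in\Omega^\circ$. It carries commuting actions of $\C$ and $\Pic$.

\begin{lemm}\label{lemm:stable}
Suppose that $\theta$ rotates a pre-stability condition. Then $\la F,F\ra\ge-1$ for every stable $F$, with equality only if $F$ is nodal. Two stable objects with the same phase and the same root as class are isomorphic.
\end{lemm}
\begin{proof}
If $F,F'$ are stable of the same phase, then $\Hom^j(F,F')=0$ unless $0\le j\le4$. In $\re\la F,F'\ra$ the five dimensions have coefficients $-\frac12,\frac12,1,\frac12,-\frac12$. The two extreme dimensions are $1$ if $F\simeq F'$ and $0$ otherwise.
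\end{proof}

\begin{prop}\label{prop:gep}
The map $\Gep\to\Omega^\circ$ is a covering. There is a $\sigma_0\in\Gep$ over $z_0$, rotated by all $c_i$, for which every $L_\alpha$ is stable. Its image is the only point of $\Gep/\C$ fixed by all $c_i$.
\end{prop}
\begin{proof}
Fix $z\in\Omega^\circ$. The numbers $|\la a,z\ra|$ are bounded away from zero on roots. So for large $C$ the form $\la v,v\ra+C|\la v,z\ra|^2$ witnesses the support property of every pre-stability condition over $z$ that is rotated by $\theta$ and has slices of finite length. By Fact \ref{fact:stab}(2), all these deform over one fixed neighborhood of $z$. The deformations are rotated by $\theta$, by uniqueness of lifts. This gives the covering.

Apply Proposition \ref{prop:arrows}(2) four times, starting from $\D^b(k)$. By part (1), the result is rotated by every $c_i$. The object $L_\alpha$ is semistable with central charge $\zeta^{|\alpha|}$. It is stable because this has the least nonzero modulus in $\E$. The central charge is $\sqrt3\,\la-,z_0\ra$, and we rescale it.

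If $c_i$ fixes a point of $\Gep/\C$, it rotates its representatives, since $c_i^3\simeq\Sigma$. By parts (3) and (1), such a stability condition is determined by one on $\D^b(k)$, and this is unique up to $\C$.
\end{proof}

\begin{nota}
Let $X$ be the component of $\Gep/\C$ containing $\sigma_0$; it covers $\B^\circ$. For a stability condition over $z$ and an object $E$ with HN factors $E_a$ of phases $\phi_a$, put
\[
m(E)=\sum_a|\la E_a,z\ra|,\qquad u(E)=\sum_a\e(-\phi_a)[E_a]\in V,\qquad\overline m(E)=m(E)/\la z,z\ra^{1/2}.
\]
The \emph{normalized mass} $\overline m(E)$ is a function on $\Gep/\C$.
\end{nota}

\begin{lemm}\label{lemm:mass}
As a function of $z$, the mass $m(E)$ is locally convex and of class $C^1$, with differential $\re\la u(E),dz\ra$.
\end{lemm}
\begin{proof}
We have $m=\la u,z\ra$. The HN filtration at a nearby $z'$ refines that at $z$, so the mass at $z'$ is at least $\re\la u,z'\ra$. Thus $m$ has a local supporting linear function at every point. The support property bounds the number and classes of the nearby factors, so $u$ is continuous.
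\end{proof}

\section{Massless objects}\label{sec:light}

We now let central charges approach the mirrors. General treatments of such limits can be found in \cite{BPPW22}; here they can be described directly.

\begin{cons}\label{cons:chart}
Let $\hX$ be the metric completion of the universal cover of $X$. This is the space of Fact \ref{fact:ball}(3). A \emph{branch} is a connected component of the preimage of a mirror. Fix $p\in\hX$ over $[z]$, with $\la z,z\ra=1$. Choose a root $a_i$ for each mirror through $[z]$; there may be none. Let $V_0$ be the orthogonal complement of $z$ and the $a_i$, with the norm $|v|^2=-\la v,v\ra$.

Let $\mathsf T$ be the product of $V_0$ with one Euclidean cone of infinite angle for each $i$. Write its points as $w=(w_0,(r_i,\psi_i))$, where $r_i$ is the radius and $\pi\psi_i\in\mathbb R$ is the angle. Put
\[
z_w=z+w_0-\sum_ir_i\,\e(-\psi_i)\,a_i,\qquad\text{so that}\qquad\la a_i,z_w\ra=r_i\,\e(\psi_i).
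\]
Loops around distinct mirrors are independent in $H_1(\B^\circ)$. So for small $\varepsilon$ the map $w\mapsto[z_w]$ identifies $U=\{|w_0|<\varepsilon,\ r_i<\varepsilon\}$ with a neighborhood of $p$. Radial segments are geodesics, and the metric agrees with that of $\mathsf T$ to first order at $p$. On the subset $U^\circ$ where all $r_i>0$, we get a continuous family $\sigma(w)\in\Gep$ over $z_w$. A \emph{sector} is a subset of $U$ given by $|w_0|,r_i\le\varepsilon/3$ and by bounds on the $\psi_i$.

Fix a norm on $V$ that is at least $1$ on $\Lambda\smallsetminus0$. After shrinking $\varepsilon$, there is a $\delta>\varepsilon$ such that $|\la v,z_w\ra|\ge\delta\|v\|$ on $U$, for all $v\in\Lambda$ with $\la v,v\ra\ge-1$ other than the unit multiples of the $a_i$. An object that is stable for some $\sigma(w)$ is \emph{light} if its class is a unit multiple of some $a_i$, and \emph{heavy} otherwise.
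\end{cons}

\begin{lemm}\label{lemm:light}
A light object is stable on all of $U^\circ$. The light objects belonging to $a_i$, if there are any, form the $\theta$-orbit of a nodal object $A_i$ of class $a_i$ and phase $\psi_i$. Moreover $\Hom^*(A_i,A_j)=0$ for $i\ne j$.
\end{lemm}
\begin{proof}
If a light object became strictly semistable, its stable factors would have mass less than $\varepsilon$, so they would be light. Factors of equal phase belonging to the same $a_i$ have equal classes. The linear independence of the $a_i$ then leaves only one factor. The second claim follows from Lemma \ref{lemm:stable}. The third holds because $\psi_i-\psi_j$ takes all real values.
\end{proof}

In particular, the orbit of $A_i$, or its absence, is constant along the corresponding branch. We say that the branch \emph{carries} $A_i$. Let $\Theta\subset\mathbb R$ be the countable set of $s$ such that $\e(s)$ is a positive multiple of some $\la v,z\ra$ with $v\in\Lambda$. It is invariant under translation by $1/3$.

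\begin{lemm}\label{lemm:limit}
Let $E\in\D$.
\begin{enumerate}
\item On a sector, the stable factors of $E$ are bounded in number and have finitely many classes. The mass is Lipschitz on sectors, and extending $\overline m(E)$ by continuity along sectors gives a lower semicontinuous function on $\hX$.
\item If all $r_i>0$, the HN filtration of $E$ for $\sigma(tw)$ is constant for small $t>0$, and its phases converge as $t\to0$.
\item Let $s\notin\Theta$. Near $p$ in any sector, $\tau_{>s}E$ depends only on the integers $l_i=\min\{l:\psi_i+l/3>s\}$. Denoting it by $E_{s,\mathbf l}$, there are cofiber sequences
\begin{equation}\label{eq:tilt}
E_{s,\mathbf l+e_i}\longrightarrow E_{s,\mathbf l}\longrightarrow(\theta^{l_i}A_i)^{\oplus n_i(s,l_i)},\qquad n_i(s,l_i)=\dim\Hom(E_{s,\mathbf l},\theta^{l_i}A_i).
\end{equation}
The last term is zero if $A_i$ does not exist.
\end{enumerate}
\end{lemm}
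\begin{proof}
(1) By Lemma \ref{lemm:mass}, $\partial m/\partial r_i$ is the number of light factors belonging to $a_i$, up to an error of at most $Cm$ from the heavy factors. Here $C$ is uniform on $U^\circ$. So $m$ is bounded on a sector, by comparison with the compact set where all $r_i=2\varepsilon/3$. Convexity in $r_i$ then bounds the number of light factors. Hence $u$ is bounded and $m$ is Lipschitz. Along a radial segment the light factors contribute positively to the derivative, so $m(w)\ge e^{-C'|w|}m(p)$ on $U$. This gives semicontinuity.

(2) Only finitely many classes occur. For two of them, alignment of the central charges is a polynomial condition on $t$, so for small $t$ it holds always or never. Thus no proper refinement can occur.

(3) Near $p$ no heavy factor has phase $s$. The HN factor of phase $s$ is then a direct sum of light objects, since light objects of equal phase have no extensions. At nearby points, $\tau_{>s}E$ acquires exactly the summands whose phase has moved above $s$. The region with given $\mathbf l$ is connected, and the claims follow. By orthogonality, $n_i$ does not depend on the other $l_j$.
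\end{proof}

Merge the HN factors in (2) whose phases have the same limit. We call the result the \emph{limit filtration} in the direction $w$. Write $E_a$ for its graded pieces, $\phi_a$ for their limit phases and $\phi_w^\pm(E)$ for the extreme ones. If $\la E_a,z\ra=0$, and in particular if $\phi_a\notin\Theta$, then $E_a$ is a direct sum of light objects.

The measure $\mu_E$ with an atom of weight $|\la E_a,z\ra|$ at each $\phi_a$ does not depend on $w$, because $\la E_{s,\mathbf l},z\ra$ does not depend on $\mathbf l$. Looking at the top piece gives
\begin{equation}\label{eq:top}
\phi^+_w(E)=\max\Bigl(\operatorname{supp}\mu_E\ \cup\ \{\psi_i+l/3:\Hom(\theta^lA_i,E)\ne0\}\Bigr).
\end{equation}
There is a dual formula for $\phi_w^-$, using maps $E\to\theta^lA_i$.

\begin{prop}\label{prop:rotation}
Suppose that $A_i$ exists, and let $w'$ be obtained from $w\in U^\circ$ by adding $1/3$ to $\psi_i$. Then $T_{A_i}\sigma(w)=\sigma(w')$. Moreover, $\phi_w^+(T_{A_i}E)\le\phi_w^+(E)$ for all $E$.
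\end{prop}
\begin{proof}
Write $T_i=T_{A_i}$. The cofiber of $E\to T_iE$ is a sum of light objects. By Fact \ref{fact:stab}(4), the measures $\mu_E$ and $\mu_{T_iE}$ have the same Laplace transform, so they are equal. We have $T_iA_i\simeq\theta^{-1}A_i$, and $T_i$ fixes the other $A_j$. Formula \eqref{eq:top} and its dual now give the inequality, and also $\phi^\pm_{w'}(T_iE)=\phi_w^\pm(E)$.

Along a radial segment, light phases are constant and heavy phases have uniformly bounded derivatives. So $\phi^\pm(E)$ at $\sigma(tw)$ is within $Ct$ of $\phi_w^\pm(E)$, uniformly in $E$. The stability conditions $T_i\sigma(tw)$ and $\sigma(tw')$ therefore have the same central charge and distance at most $2Ct$. They agree for small $t$, and hence for $t=1$ by uniqueness of lifts.
\end{proof}

\section{Actions of the twist functors}\label{sec:twists}

Let $\G\subset\Pic$ be generated by $\theta$ and the twists of the ten objects $L_{e_i}$ and $L_{e_i+e_j}$, $i<j$. Let $K\subset\G$ be the subgroup acting trivially on $\B$.

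\begin{lemm}\label{lemm:foot}
The geodesic from $[z_0]$ to the nearest point of the mirror of $\ell_\alpha$ meets no mirror before its end. The object $L_\alpha$ is stable along its lift from $\sigma_0$. For the ten objects above, the geodesic stays in $D$ before its end.
\end{lemm}
\begin{proof}
Let $v\in\Lambda\smallsetminus0$ satisfy $\la v,v\ra\ge-1$. Along a unit speed geodesic of unit vectors, the derivative of $Z(v)$ has modulus at most $(|Z(v)|^2+1)^{1/2}$. So $\operatorname{arsinh}|Z(v)|$ is $1$-Lipschitz. At $z_0$ it is minimal for $v=\ell_\alpha$, and for this $v$ it decreases at unit speed. Hence $L_\alpha$ keeps the least possible mass and cannot acquire two stable factors.

The geodesic is $x=z_0+t\ell_\alpha/\sqrt3$ with $0\le t\le1$. For $\alpha=e_i$ it just shrinks $y_i$ to zero. For $\alpha=e_i+e_j$ we have
\[
3|x_i|^2=3|x_j|^2=1+t+t^2,\qquad3|x_0|^2=7+4t+t^2,
\]
and the other two coordinates have squared modulus $1/3$. The inequalities defining $D$ hold for $t<1$. At the end $|y_i|=|y_j|=1/2$, and the other two coordinates have modulus $1/\sqrt{12}$.
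\end{proof}

\begin{theo}\label{theo:twists}
The group $\G$ preserves $X$ and maps onto $\Gamma$, and $K$ acts transitively on the fibers of $X\to\B^\circ$. Every branch carries an object in the $\G$-orbit of one of the ten objects.
\end{theo}

The proof is a height reduction argument of the kind used by Allcock and Basak \cite{AB16}. The ten roots have the Petersen graph as their diagram, as do the generators of $\pi_1^{\mathrm{orb}}(\mathcal M)$ in \cite{ABL26}.

\begin{proof}
The ten twists preserve $X$, by Lemma \ref{lemm:foot} and Proposition \ref{prop:rotation}. The first four generate the diagonal subgroup of $\Gamma$. Conjugating the other six by it, we obtain all basic hexflections. By Lemma \ref{lemm:reduction}, the image of $\G$ moves any mirror to one of the ten. So it contains all hexflections and equals $\Gamma$.

Let $Y=X/K$. It is a connected covering of $\B^\circ$ with an action of $\Gamma$, and we will construct a global section. By a section over an open set $B$ we mean one over $B\cap\B^\circ$. If $B$ is connected, two such sections that agree at a point are equal. Proposition \ref{prop:rotation} shows that a small loop around a branch carrying $A$ is realized by $T_A^{\pm6}$.

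\emph{Step 1.} The set $D$ is convex in the coordinates $y$ and invariant under the diagonal torus. So a component of the preimage of $D\cap\B^\circ$ in the universal cover has a single branch over each coordinate mirror. For the component through $\sigma_0$, these branches carry the $L_{e_i}$, by Lemma \ref{lemm:foot}. Hence there is a section $s$ over $D$ through $\sigma_0$, and it is equivariant for the diagonal subgroup.

\emph{Step 2.} Let $b=\ell_{e_i+e_j}$. From the end of the geodesic of Lemma \ref{lemm:foot}, shrink the two coordinates other than $y_i,y_j$ to zero. This path lies in the mirror of $b$, runs along the boundary of $D$, and ends at $[q_b]$. So the adjacent branch at $[q_b]$ still carries $L_{e_i+e_j}$. Therefore $s$ extends over a neighborhood of $[q_b]$, and there it is equivariant for the hexflection in $b$. By Step 1, the same holds for every basic root.

\emph{Step 3.} The ball $B_1=\{|y|^2<1/2\}$ lies in $D$. Suppose that $s$ extends over an open ball $B\supseteq B_1$ centered at $o$. We claim that it extends near each $q\in\partial B$. The local fundamental group at $q$ is generated by commuting loops around the mirrors through $q$. If such a mirror meets $B$, it does so arbitrarily near $q$, and its loop has trivial monodromy on $s$.

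Otherwise $q=[q_a]$ for a root $a$. If $a$ is basic, Step 2 applies. If not, then $B\neq B_1$, and Lemma \ref{lemm:reduction} gives a basic root $b$ whose hexflection $R$ satisfies $q\in R^{-1}B$. The section $R^{-1}sR$ over $R^{-1}B$ agrees with $s$ near $[q_b]$. So it agrees with $s$ on the convex set $B\cap R^{-1}B$, and it provides the extension.

Take these local extensions on small balls centered on $\partial B$. If two such balls meet, they meet inside $B$, so the extensions glue. By compactness $s$ extends over a larger ball. The set of radii for which $s$ exists is thus open and closed, so $s$ is global and $Y=\B^\circ$.

Finally, each branch maps onto its mirror. Using the surjection $\G\to\Gamma$ and the transitivity of $K$, we can move it to one of the ten branches of Lemma \ref{lemm:foot}. This proves the last claim.
\end{proof}

\begin{coro}\label{coro:faithful}
The stabilizer of $X$ in $\Pic$ is $\G$. The kernel of its action on $X$ is generated by $\theta$.
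\end{coro}
\begin{proof}
Let $\Phi$ preserve $X$. After composing with an element of $\G$, it acts trivially on $\B$ and fixes the point of $X$ given by $\sigma_0$. After composing with a power of $\theta$, it acts trivially on $\Lambda$ and fixes $\sigma_0$ itself. Then $\Phi L_\alpha\simeq L_\alpha$ by Lemma \ref{lemm:stable}. So $\Phi$ fixes the projectives and, being faithful, has a diagonal bimodule. It is trivial by Lemma \ref{lemm:diagonal}.
\end{proof}

\section{Mass functions on the completed cover}\label{sec:mass}

\subsection{Filtered mapping complexes}
Equip $E$ and $F$ with their HN filtrations, or with their limit filtrations in a fixed direction. Consider
\[
C(E,F)=\bigoplus_{l=0}^2\RHom(E,\theta^lF),
\]
graded by $\frac13\Z$ so that $\Hom^j(E,F)$ is its cohomology in degree $j/3$. The differential has degree $1$. Filter this complex by giving the maps from $E_a$ to $F_b$ the \emph{weight} $\phi_b-\phi_a$.

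We use the usual normal form of a filtered complex over a field. Up to filtered homotopy equivalence, $C(E,F)$ has as basis a homogeneous basis of $\bigoplus\Hom^j(E_a,F_b)$. This basis consists of \emph{survivors}, which form a basis of the cohomology, and of \emph{pairs} $x,dx$ in which $dx$ has greater weight than $x$.

The \emph{level} $\rho(x)$ of a basis element is its degree plus its weight. By Serre duality, $C(F,E)$ is dual to $C(E,F)$, with $\rho(x^\vee)=\frac43-\rho(x)$. Levels are nonnegative by semistability, so they lie in $[0,\frac43]$. In a pair we have $\rho(dx)>\rho(x)+1$, and hence $\rho(x)<\frac13$ and $\rho(dx)>1$. Directly from the definitions,
\begin{equation}\label{eq:sum}
\re\la u(E),u(F)\ra=\sum_{\text{survivors}}\cos\pi(\rho(x)-\tfrac23)\ -\ \sum_{\text{pairs}}\pi\int_{\rho(x)+1/3}^{\rho(dx)-2/3}\sin\pi\eta\,d\eta.
\end{equation}
All the intervals of integration lie in $[\frac13,\frac23]$. The next lemma plays the role of Mukai's lemma for K3 surfaces.

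\begin{lemm}\label{lemm:mukai}
If $E$ is nodal, the two survivors of $C(E,E)$ have levels $0$ and $4/3$, and $\la u(E),u(E)\ra\le-1$.
\end{lemm}
\begin{proof}
The identity has a nonzero leading term of level $0$, and boundaries have level $>1$. So its class has level $0$, and the dual class has level $4/3$. Now use \eqref{eq:sum}.
\end{proof}

\subsection{The first variation}
Fix $p\in\hX$ and $E\in\D$, and keep the notation of Construction \ref{cons:chart}. All the $A_i$ exist, by Theorem \ref{theo:twists}. Let $u_w$ be the limit of $u(E)$ in the direction $w$. Let $u_0$ be its component in $V_0$, and put $g_i=-\e(\psi_i)\la u_w,a_i\ra$ and $f_i=\re g_i$.

\begin{lemm}\label{lemm:variation}
The vector $u_0$ is independent of $w$, and $g_i$ depends only on $\psi_i$. It is absolutely continuous, and
\[
g_i'=\ii\pi(g_i-n_i),\qquad\text{where}\quad n_i(\psi)=\sum_ln_i(\psi+l/3,l)\ge0.
\]
For every $w\in\mathsf T$, the derivative of the mass at $p$ in the direction $w$ is
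\begin{equation}\label{eq:derivative}
Dm(w)=\re\la u_0,w_0\ra+\sum_ir_if_i(\psi_i).
\end{equation}
\end{lemm}
\begin{proof}
For $s_0$ below all phases,
\[
u_w=\e(-s_0)[E]-\ii\pi\int_{s_0}^\infty\e(-s)\,[\tau_{>s}E]\,ds.
\]
By \eqref{eq:tilt}, the derivative of this with respect to $\psi_i$ is $-\ii\pi\,n_i(\psi_i)\e(-\psi_i)a_i$. This gives the first claims. Formula \eqref{eq:derivative} follows from Lemma \ref{lemm:mass} when all $r_i>0$. It extends to all $w$ because $m$ is Lipschitz on sectors.
\end{proof}

Fix $i$ and drop it from the notation. Write $E_{s,l}$ for $E_{s,\mathbf l}$; the other indices do not affect maps to or from $A$. Note that $-f$ is the quantity \eqref{eq:sum} for the complex $C(A,E)$. Put $h(t)=-\cos(\pi[t]_{-1}^0)$. This function is nonincreasing, and $h(t)+h(-1-t)=0$.

\begin{lemm}\label{lemm:centers}
There is a finite family of elements $t_x\in[-\infty,\infty]$ such that, for every $\psi$, the survivors of $C(A,E)$ have levels $\frac23+[t_x-\psi]_{-2/3}^{2/3}$. Moreover,
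\[
f(\psi)\ge\sum_xh(t_x-\psi)\qquad\text{and}\qquad f(\psi)\ge\sum_xh(\psi-t_x).
\]
\end{lemm}
\begin{proof}
Put $M_j=\Hom(\theta^jA,E)$. Let $0<\rho<4/3$, and suppose that $s=\psi+j/3+\rho$ is not in $\Theta$. The classes in $M_j$ of level $>\rho$ are the image of $\Hom(\theta^jA,E_{s,l})$, where $l=j+1+\lfloor3\rho\rfloor$. Since $A$ is nodal, \eqref{eq:tilt} shows that this image is the same for $l=j+1,\dots,j+4$. Call it $M_j^{>s}$. These subspaces form a decreasing filtration that does not depend on $\psi$. Let $s_x\in[-\infty,\infty]$ be its jumps, counted with multiplicity, and put $t_x=s_x-j/3-2/3$. This proves the first claim.

For $\frac13<\eta<\frac23$, let $N(\eta)$ count the pairs whose interval in \eqref{eq:sum} contains $\eta$, together with the survivors of level $>\eta+\frac23$. Then \eqref{eq:sum} becomes
\begin{equation}\label{eq:f}
f(\psi)=-\sum_x\cos\bigl(\pi[t_x-\psi]_{-2/3}^{1/3}\bigr)+\pi\int_{1/3}^{2/3}N(\eta)\sin\pi\eta\,d\eta.
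\end{equation}
Put $s_j=\psi+j/3+\eta+2/3$. The normal form computes the cohomology of each step of the filtration. With Serre duality this gives, for almost all $\eta$,
\[
N(\eta)=\sum_j\dim\Hom(\theta^jA,E_{s_j,j+4})=\sum_jn(s_j,j+4).
\]
The map $\Hom(\theta^lA,E_{s,l})\to M_l$ is onto, since $\theta^lA$ has phase $>s$ in the corresponding region. So \eqref{eq:tilt} gives $n(s,l)\ge\dim M_l/M_l^{>s}$. Hence $N(\eta)$ is at least the number of $x$ with $t_x-\psi<\eta-\frac43$.

Insert this in \eqref{eq:f}, and put $t=t_x-\psi$. If $t\ge-\frac23$, the contribution of $x$ is at least $h(t)$. If $-1\le t\le-\frac23$, it is at least
\[
1+\cos\pi(t+\tfrac43)=-\cos\pi t+1-\cos\pi(t+\tfrac23)\ge h(t).
\]
If $t\le-1$, it is at least $3/2$. This proves the first inequality.

The second inequality is the first one in $\D^{\mathrm{op}}$, with $\theta^{-1}$ and with phases negated. This passage preserves $f$ and negates $\psi$. It replaces $C(A,E)$ by its dual, so it negates the $t_x$ as well.
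\end{proof}

\subsection{Convexity}

\begin{theo}\label{theo:convex}
Let $E\in\D$. Along a unit speed geodesic of $\hX$, the function $\overline m=\overline m(E)$ is continuous. At each interior parameter $s$, and for all small $t>0$,
\[
\overline m(s+t)+\overline m(s-t)\ge2\cosh(t)\,\overline m(s).
\]
\end{theo}
\begin{proof}
Let $p$ be the point with parameter $s$. Near $p$ the geodesic consists of two radial segments, with unit directions $w^+$ and $w^-$. These lie in a sector, which gives continuity.

Since the path is shortest, $w^+$ and $w^-$ have distance $2$ in $\mathsf T$. This means that $w_0^-=-w_0^+$, that $r_i^-=r_i^+$, and that $|\psi_i^+-\psi_i^-|\ge1$ whenever $r_i^\pm\ne0$. If $\psi'\ge\psi+1$, Lemma \ref{lemm:centers} gives
\[
f_i(\psi')+f_i(\psi)\ge\sum_x\bigl(h(t_x-\psi')+h(\psi-t_x)\bigr)\ge0.
\]
So $Dm(w^+)+Dm(w^-)\ge0$ by \eqref{eq:derivative}. The mass is convex on radial segments, by Lemma \ref{lemm:mass} and continuity. Hence $m(rw^+)+m(rw^-)\ge2m(p)$ for small $r$. Take $r=\tanh t$ and normalize.
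\end{proof}

\subsection{Descent}

\begin{theo}\label{theo:descent}
Every nodal object is carried by some branch of $\hX$.
\end{theo}

The difficulty is that mass might have a positive local minimum on a mirror. The following lemma excludes this.

\begin{lemm}\label{lemm:notrap}
Let $E$ be nodal with $m(p)>0$. Then each $g_i$ takes a real value $\le0$.
\end{lemm}
\begin{proof}
Drop $i$ again, and use limit filtrations. The evaluation map defining $T_A$ gives a cofiber sequence of filtered complexes
\[
C(A,E)\otimes C(E,A)\xrightarrow{\ \kappa\ }C(E,E)\longrightarrow C(E,T_AE),
\]
where $T_AE$ is filtered by the pieces $T_AE_b$. Levels add in the tensor product. By Proposition \ref{prop:rotation} we have $\phi_w^+(T_AE_b)\le\phi_b$, so the third complex has only nonnegative levels. By the long exact sequence, $\kappa$ is injective on leading terms of level $<1$. We deduce:
\begin{equation}\label{eq:star}
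\parbox{0.82\textwidth}{There is no tensor $\nu$ of two basis elements, of level $<1$, such that every term of $d\nu$ has level $>4/3$.}
\end{equation}
Indeed, $\kappa(d\nu)$ would vanish. So $\kappa(\nu)$ would be a cocycle with a nonzero leading term of level $<1$, which no boundary can cancel. By Lemma \ref{lemm:mukai}, that leading term would be a nonzero multiple of the identity. Then the identity of every $E_a$ would factor through a sum of objects $\theta^lA$, contradicting $m(p)>0$.

\emph{Case 1: $\Hom^*(A,E)\ne0$.} Apply \eqref{eq:star} to $x\otimes x'^\vee$ for survivors $x,x'$. It shows that the levels of the survivors differ by at most $1/3$, for every $\psi$.

For $\psi\gg0$, the maximum in \eqref{eq:top} is attained by a map $\theta^lA\to E$, which has level $0$. Dually, for $\psi\ll0$ some survivor has level $4/3$. So some $t_x$ is less than $\infty$, and some $t_{x'}$ is greater than $-\infty$. They cannot both be infinite, by the bound just obtained. We may therefore choose $\psi$ so that a survivor $x$ has level $2/3$.

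If there were a pair $y,dy$, the tensor $x\otimes(dy)^\vee$ would have level $<1$, and its differential $\pm x\otimes y^\vee$ would have level $>5/3$. So there are no pairs. All survivors have levels in $[\frac13,1]$, and \eqref{eq:sum} gives $f(\psi)<0$.

By Lemma \ref{lemm:variation} we have $f''+\pi^2f\ge0$, and so $f(\psi\pm1)\ge-f(\psi)>0$. Thus $f$ has a negative local minimum. At that point $\operatorname{Im}g=-f'/\pi=0$, as required.

\emph{Case 2: $\Hom^*(A,E)=0$.} There are no survivors. We claim that $n(\psi)=0$ for $\psi\notin\Theta$. For such $\psi$, the basis elements of level $0$ or $4/3$ come from the summands $\theta^lA$ of the graded pieces of $E$. Each summand gives one element of each of these levels, and both have weight $l/3$. Suppose that there is such a summand.

Let $y$ have level $0$ and the largest possible weight. It begins a pair, and $\rho(dy)<4/3$ since $dy$ has greater weight. Similarly, an element of level $4/3$ and least possible weight is of the form $dx$ with $\rho(x)>0$. Then $\nu=x\otimes(dy)^\vee$ has level $<2/3$. Both terms of
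\[
d\nu=dx\otimes(dy)^\vee\pm x\otimes y^\vee
\]
have level $>4/3$, which contradicts \eqref{eq:star}. So $n=0$ almost everywhere and $g'=\ii\pi g$. Hence $g$ takes a real value $\le0$.
\end{proof}

\begin{proof}[Proof {\normalfont(of Theorem \ref{theo:descent})}]
Let $E$ be nodal. The function $\overline m=\overline m(E)$ is nonnegative and lower semicontinuous on the complete space $\hX$. By Ekeland's variational principle \cite{Eke74}, there is a point $p$ such that $\overline m(q)\ge\overline m(p)-\frac12d(p,q)$ for all $q$.

Suppose that $m(p)>0$. Choose each $\psi_i$ as in Lemma \ref{lemm:notrap}, and put $w_0=u_0$ and $r_i=|g_i|$. Then $Dm(w)=-|w|^2$ by \eqref{eq:derivative}. Let $u$ be the limit of $u(E)$ in any direction with these angles. By Lemma \ref{lemm:mukai},
\[
|w|^2=|u_0|^2+\sum_i|g_i|^2=m(p)^2-\la u,u\ra\ge1.
\]
So $\overline m$ decreases at rate at least $1$ in the direction $w$, which is a contradiction.

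Hence $m(p)=0$, and all graded pieces of $E$ are sums of light objects. By orthogonality they belong to a single $A$. Let the top and bottom pieces be sums of copies of $\theta^jA$ and $\theta^lA$, with $l\le j$. Then $\Hom(E,\theta^{l-j}E)$ is the space of maps from the bottom piece of $E$ to the top piece of $\theta^{l-j}E$, which is nonzero. As $E$ is nodal, we get $l=j$ and $E\simeq\theta^jA$.
\end{proof}

\section{Computation of the Picard groups}\label{sec:picard}

\begin{theo}\label{theo:field}
Let $k$ be algebraically closed. Then $X$ is simply connected and is preserved by all of $\Pic_k(\square)$. The action on stability conditions gives isomorphisms
\[
\Pic_k(\square)\cong\widetilde\Pi,\qquad\Pic_k(\square)/\la\theta\ra\cong\pi_1^{\mathrm{orb}}(\mathcal M).
\]
The group is generated by $c_1,\dots,c_4,T$, and the images of these elements in $\widetilde\Pi$ do not depend on $k$.
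\end{theo}
\begin{proof}
Let $\Phi\in\Pic$. Each $\Phi L_\alpha$ is nodal. By Theorems \ref{theo:descent} and \ref{theo:twists}, its twist $\Phi T_{L_\alpha}\Phi^{-1}$ lies in $\G$. So $\G$ is normal. It contains the $c_i$ by Corollary \ref{coro:faithful}, and therefore the $c_i$ preserve the component $X'=\Phi X$. Theorem \ref{theo:convex} holds on the completed universal cover $\hX'$ of $X'$, by transport of structure.

Let $L$ be the direct sum of the $L_\alpha$ over representatives of $H$. Its mass is invariant under the $c_i$. For a positive unit vector $z$, the reversed Cauchy-Schwarz inequality gives
\[
\overline m(L)\ge\Bigl|\sum_{\alpha\in H}\la\ell_\alpha,z\ra\Bigr|\ge\sqrt{243}.
\]
By Theorem \ref{theo:convex}, the function $\overline m(L)-\frac12\sqrt{243}\,s^2$ is convex along every unit speed geodesic of $\hX'$. Comparing values at midpoints shows that minimizing sequences are Cauchy. By semicontinuity, $\overline m(L)$ has a unique minimum point $p\in\hX'$.

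This point is fixed by all deck transformations over $X'$ and by all lifts of the $c_i$. By Proposition \ref{prop:lattice} it lies over $[z_0]\in\B^\circ$. So it belongs to the universal cover itself, where deck transformations act freely. Thus $X'$ is simply connected and contains a point fixed by all $c_i$. By Proposition \ref{prop:gep} this point is $\sigma_0$, so $X'=X$.

Corollary \ref{coro:faithful} now gives $\Pic=\G$. This group is generated by the $c_i$ and $T$, since the twists $T_{L_\alpha}$ are conjugates of $T$ by words in the $c_i$. By Theorem \ref{theo:twists} and Corollary \ref{coro:faithful}, the quotient $\Pic/\la\theta\ra$ is the full group $\Pi$ of lifts of $\Gamma$ to $X$. The component of $\Gep$ over $X$ is the universal cover of $\Omega^\circ$, and $\theta$ generates the lifts of scalars. So $\Pic\cong\widetilde\Pi$.

An element of $\widetilde\Pi$ is an isometry of $\Lambda$ together with a homotopy class of paths from $z_0$ to its image. For $c_i$ the path is a rotation of $z_0$ by scalars. For $T$ it is given by Lemma \ref{lemm:foot} and Proposition \ref{prop:rotation}. Neither the paths nor the isometries depend on $k$.
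\end{proof}

\begin{theo}\label{theo:ring}
Let $R$ be a connective $\mathbb E_\infty$-ring such that $\operatorname{Spec}\pi_0R$ is nonempty and connected. Then
\[
\Pic_R(\square)\cong\mathrm{Pic}(\pi_0R)\times\widetilde\Pi,
\]
compatibly with base change. The second factor is generated by $c_1,\dots,c_4,T$. In particular, \eqref{eq:main} is exact and the maps \eqref{eq:basechange} are isomorphisms.
\end{theo}
\begin{proof}
Formula \eqref{eq:T} defines a functor over the sphere, whose bimodule has finite entries. Its right adjoint preserves colimits. The entries of that adjoint are the mapping spectra from $TP_y$ to $P_x$, so they are finite and commute with base change. The unit and counit are equivalences over every algebraically closed field, and hence over the sphere. So every word in the $c_i$ and $T$ defines an element of $\Pic_R(\square)$.

Let $\Phi\in\Pic_R(\square)$. Passing to an algebraic closure of the residue field at a prime $\mathfrak p$ gives an element $\Phi(\mathfrak p)\in\widetilde\Pi$. Represent it by a word $W$. Then $W^{-1}\Phi$ is diagonal at $\mathfrak p$, and so at all nearby primes. The image of $W$ in $\widetilde\Pi$ is the same for all fields. Hence $\Phi(\mathfrak p)$ is locally constant, and therefore constant.

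We obtain a surjective homomorphism $\Pic_R(\square)\to\widetilde\Pi$. By Lemma \ref{lemm:diagonal}, its kernel consists of the locally free $R$-modules of rank one. These form the central subgroup $\mathrm{Pic}(\pi_0R)$. For the sphere the kernel is trivial, and base change from the sphere splits the surjection in general.
\end{proof}

\begin{coro}
The group $\Pic_\Sp(\square)$ is finitely presented. It maps onto the arithmetic group $\Gamma\subset\mathrm{PU}(1,4)$ and onto the Weyl group of type $E_6$.
\end{coro}
\begin{proof}
These statements hold for $\pi_1^{\mathrm{orb}}(\mathcal M)$, the last one through the monodromy of the $27$ lines; see \cite{ACT02}, and \cite{Loo08,ABL26} for explicit presentations. They pass to the central extension \eqref{eq:main}.
\end{proof}

The $5$-cube has Calabi-Yau dimension $5/3$, and Proposition \ref{prop:arrows} still provides a Gepner type stability condition on it. Our arguments at the boundary use the dimension $4/3$ and the orthogonality of the mirrors, so they do not prove the following statement, which we leave open.

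\begin{conj}
The quotient of $\Pic_\Sp([1]^5)$ by the central element $\Sigma^{-3}(c_1\cdots c_5)^2$ is a quotient of the orbifold fundamental group of the moduli space of smooth cubic threefolds.
\end{conj}

\end{document}
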